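\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{exa}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\SSch}{\mathfrak{Sch}^{\circledS}}
\newcommand{\PSch}[1]{\mathfrak{Sch}^{\circledS,\mathsf{P}}_{/#1}}
\newcommand{\Mod}{\mathfrak{Mod}}
\newcommand{\Tw}{\mathfrak{Tw}}
\newcommand{\FP}{\mathfrak{Fp}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\isom}{\xrightarrow{\sim}}
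\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Equivalences between categories of superschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all equivalences between the categories of superschemes over two arbitrary superschemes, and all isomorphisms between these equivalences. Each equivalence comes from a twist by a flat $\mu_2$-torsor followed by an isomorphism of the bases. This removes from a theorem of Y.~Wakabayashi the noetherian hypothesis, the finite type hypothesis and the hypothesis that $2$ be invertible. The classification persists under the usual finiteness conditions and extends to superstacks. For finitely presented superschemes it holds over quasi-compact quasi-separated bases, and we show that it fails without quasi-compactness.
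\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Supergeometry enlarges algebraic geometry by admitting anticommuting functions. It grew out of supersymmetric physics and is now also studied for its own sake. This paper concerns a question about its foundations: how much of a superscheme $X$ is remembered by the abstract category of superschemes over $X$?

For ordinary schemes, nothing is lost. S.~Mochizuki proved this for schemes of finite type over a locally noetherian base (cf.~\cite[Theorem 1.7]{Mzk}). R.~van Dobben de Bruyn proved it for all schemes, and for all commutative algebras, over an arbitrary base (cf.~\cite[Theorems 1 and 2]{vDdB}). T.~Yuji treated further variants over locally noetherian normal bases (cf.~\cite{Yuji}). In supergeometry an ambiguity appears, which was discovered by Y.~Wakabayashi. He proved that two locally noetherian superschemes over $\bZ[\frac12]$ have equivalent categories of noetherian superschemes of finite type if and only if one is a \emph{fermionic twist} of the other (cf.~\cite[Theorem A]{Wak}). He also observed that not every equivalence comes from an isomorphism of the bases (cf.~\cite[\S\,2.7]{Wak}), but the equivalences themselves were not classified.

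We shall remove the hypotheses of this theorem and classify the equivalences. Let $X=(X_b,\cO_X)$ be any superscheme over $\bZ$, and let $\mathsf{P}$ be one of the following conditions on a morphism $T\to X$:
\begin{itemize}
\item[(a)] no condition;
\item[(b)] $T\to X$ is locally of finite type;
\item[(c)] $T\to X$ is locally of finite type, and $T$ is quasi-compact;
\item[(d)] $T\to X$ is locally of finite presentation;
\item[(e)] $T\to X$ is locally of finite presentation, and $T$ is quasi-compact and quasi-separated;
\item[(f)] $T$ is affine (resp., separated; resp., quasi-compact and quasi-separated);
\item[(g)] $T$ is noetherian (resp., locally noetherian);
\item[(h)] $T\to X$ is of finite type.
\end{itemize}
Bases are taken to be locally noetherian in case (g) and quasi-separated in case (h). In cases (a)--(f) they are arbitrary. Write $\PSch{X}$ for the full subcategory of the category of $X$-superschemes defined by $\mathsf{P}$.

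A $\mu_2$-torsor $L$ on $X_b$ in the flat topology amounts to a line bundle with a trivialization of its square. Tensoring the odd part of $\cO_X$ with $L$ gives a superscheme $X^L$, and each $T\to X$ gives $T^L\to X^L$ in the same way (cf.~\S\,\ref{S:twist}). Let $\Tw(X,Y)$ be the groupoid whose objects are the pairs $(L,f)$ with $f\colon X^L\isom Y$, and whose morphisms are the isomorphisms of torsors compatible with the maps to $Y$. Our main result is the following.

\begin{intthm}\label{A}
Let $X$ and $Y$ be superschemes and let $\mathsf{P}$ be as above. The assignment
\[
(L,f)\longmapsto \bigl(\Phi_{L,f}\colon T\mapsto (T^L\to X^L\xrightarrow{\,f\,}Y)\bigr)
\]
is an equivalence from $\Tw(X,Y)$ to the groupoid of equivalences $\PSch{X}\isom\PSch{Y}$ and natural isomorphisms. In particular,
\[
\PSch{X}\simeq\PSch{Y}\iff Y\cong X^L\ \text{ for some } [L]\in H^1_{\mathrm{fppf}}(X_b,\mu_2).
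\]
\end{intthm}

Wakabayashi's theorem is the last assertion in case (c), for locally noetherian $X$ and $Y$ over $\bZ[\frac12]$. In characteristic $2$ the \'etale twists of \cite{Wak} do not suffice (cf.~Example \ref{E:char2}). Case (a) with $X=Y=\Spec\bZ$ shows that the category $\SSch$ of all superschemes has, up to isomorphism, exactly one nontrivial autoequivalence. It replaces each structure sheaf by its opposite ring (cf.~Proposition \ref{P:aut}).

Our proof is local on the category, so the base need not be a superscheme.

\begin{intthm}\label{B}
Let $p\colon\cX\to\SSch$ and $q\colon\cY\to\SSch$ be categories fibered in groupoids, for instance algebraic superspaces or superstacks. Let $F\colon\cX\isom\cY$ be an equivalence of the underlying abstract categories. Then there are a $\mu_2$-torsor $L$ on $\cX$ and a natural isomorphism $p(T)^{L}\isom q(F(T))$ for $T\in\cX$. These data are unique up to unique isomorphism.
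\end{intthm}

Over a quasi-compact quasi-separated base, condition (e) says that $T\to X$ is of finite presentation. One might expect the finitely presented superschemes to determine an arbitrary base up to twist. This is false.

\begin{intthm}\label{C}
Let $k$ be a field and $K$ a set of cardinality at least $\aleph_2$. Let $X=\Spec k[x_i: i\in K]$, and let $X^\circ$ be the complement of the origin. Then restriction is an equivalence between the categories of superschemes of finite presentation over $X$ and over $X^\circ$, although $X^\circ$ is not a twist of $X$.
\end{intthm}

We make no claim about case (h) over a base that is not quasi-separated. There the affine open subsets of the base need not be objects of the category, and our method uses them.

That each $\Phi_{L,f}$ is an equivalence is easy, and goes as in \cite{Wak}. The converse occupies \S\,2, where we recover the structure of a superscheme in stages, as in \cite{Mzk}, \cite{Wak} and \cite{vDdB}. From \cite{vDdB} we take the idea of recovering modules from split square-zero thickenings, which goes back to Beck \cite{Beck}, and then functions from the center of the category of modules. Three things have to be done differently here. First, our categories need not contain any spectrum of a field, so we recover modules before points and derive the topology from them. Second, the center of the category of supermodules is too large, and we cut it down using base change. Third, the center does not see the odd functions. We recover them from the morphisms between $\cO$ and its parity shift, and this is where the torsor appears.

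The last section draws some consequences for rigidity and proves Theorem \ref{C}. For a reconstruction of a different kind, from perfect complexes, see \cite{DM}.

\section{Superschemes}

In this section we fix our conventions, introduce the categories to which the proof applies, and define fermionic twists over $\bZ$. We work in a fixed universe, and write $\cC_{/T}$ for the slice of a category $\cC$ over an object $T$.

\subsection{Superschemes}\label{S:conv}

A \emph{superring} is a $\bZ/2$-graded ring $A=A_0\oplus A_1$ with $ab=(-1)^{|a||b|}ba$ for homogeneous $a,b$. When $2$ is not invertible, many authors also require $a^2=0$ for odd $a$. We fix one of these two conventions; everything below holds for either. We write $A[x,\theta]$, $A[\theta_1,\theta_2]$, and so on, for free $A$-superalgebras, where $x,y$ are even and $\theta,\theta_i$ are odd. Finite type and finite presentation are defined by means of free superalgebras.

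A \emph{superscheme} is a pair $T=(T_b,\cO_T)$, where $T_b$ is a scheme and $\cO_T=\cO_{T_b}\oplus\cO_{T_f}$ is a quasi-coherent sheaf of superrings with even part $\cO_{T_b}$. Morphisms are morphisms of locally ringed spaces that preserve parity. Open subsets, and the words affine, quasi-compact and (quasi-)separated, refer to $T_b$. We call $T$ (locally) noetherian if $T_b$ is so and $\cO_{T_f}$ is coherent. Put
\[
\Gamma_0(T)=\Gamma(T,\cO_{T_b}),\qquad \Gamma_1(T)=\Gamma(T,\cO_{T_f}).
\]
A \emph{module} on $T$ is a quasi-coherent graded left $\cO_T$-module $M=M_0\oplus M_1$. Morphisms of modules preserve parity, and ideals are graded. We write $\Pi\cO_T$ for the free module on one odd generator $\pi$.

We use the following facts, which are proved as for schemes. Fiber products exist. Diagonals are immersions, and hence so are sections and equalizers. A morphism between superschemes locally of finite presentation over a base is locally of finite presentation. A closed immersion is locally of finite presentation if and only if its ideal is of finite type. The closed subsuperscheme $V(I)$ has the same underlying space as $V(I_0)\subseteq T_b$. This space commutes with pull-back, since $(ab)^2=-a^2b^2$ for odd $a,b$.

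\subsection{Split thickenings}

For a module $M$ on $T$, let $T[M]$ be the $T$-superscheme with structure sheaf $\cO_T\oplus M$, where $M^2=0$. It has a zero section, and we call it a \emph{split thickening}.

\begin{lemma}\label{L:thick}
\begin{itemize}
\item[(i)] For $f\colon W\to T$ we have $W\times_TT[M]=W[f^*M]$. The morphisms $W[N]\to T[M]$ over $f$ that respect the zero sections correspond to the morphisms $f^*M\to N$.
\item[(ii)] The structure sheaf of $T[M]\times_TT[N]$ is $\cO_T\oplus M\oplus N\oplus(M\otimes N)$. The ideal $M\otimes N$ defines $T[M\oplus N]$, which is the push-out of $T[M]\leftarrow T\to T[N]$ in $\SSch$.
\item[(iii)] If $r\colon Z\to T$ has a surjective section $s$, then $s$ is a closed immersion and $r$ is an affine homeomorphism. Thus $\cO_Z=\cO_T\oplus I$, where $I$ is the ideal of $s$.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (i) and the first part of (ii) are immediate. For the push-out, all four underlying spaces agree, and $\cO_T\oplus M\oplus N$ is the fiber product of the structure sheaves. In (iii), $s$ is a surjective immersion, hence a closed immersion and a homeomorphism. For an affine open $V\subseteq Z$, the open set $s^{-1}(V)$ is affine and has preimage $V$ under $r$. So $r$ is affine.
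\end{proof}

\subsection{Admissible categories}

Let $\cC$ be a category with a functor $p\colon\cC\to\SSch$ such that $\cC_{/T}\to\SSch_{/p(T)}$ is fully faithful for every object $T$. We usually omit $p$ from the notation. We say that a morphism of superschemes $Z\to T$ \emph{belongs to $\cC$} if it lies in the essential image of $\cC_{/T}$. If $W\to T$ belongs to $\cC$, then a morphism $Z\to W$ belongs to $\cC$ if and only if the composite $Z\to T$ does.

\begin{defi}\label{D:adm}
We call $\cC$ \emph{admissible} if, for all $T\in\cC$,
\begin{itemize}
\item[(1)] the affine open subsets of $T$, and the affine morphisms $Z\to T$ of finite presentation, belong to $\cC$;
\item[(2)] if $W\to T$ and $Z\to T$ belong to $\cC$, and $Z\to T$ has a surjective section, then $W\times_TZ\to T$ belongs to $\cC$;
\end{itemize}
and if $\cC$ is of at least one of the following \emph{types}.
\begin{itemize}
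\item[(I)] Every closed immersion into an object of $\cC$ belongs to $\cC$.
\item[(II)] All objects of $\cC$ are quasi-compact and quasi-separated, and all morphisms of $\cC$ are locally of finite presentation.
\item[(III)] A morphism to an object of $\cC$ belongs to $\cC$ if and only if it is locally of finite presentation.
\end{itemize}
\end{defi}

A slice of an admissible category is admissible of the same type. We do not assume that $\cC$ has all fiber products.

\begin{exa}\label{E:adm}
A category fibered in groupoids over $\SSch$ is admissible of type (I). The category $\PSch{X}$ is admissible of type (III) in case (d), of type (II) in case (e), and of type (I) in the other cases. It contains the affine open subsets of $X$.

Indeed, only (2) needs comment. By Lemma \ref{L:thick}\,(iii), the morphism $W\times_TZ\to W$ is affine. It is locally of finite type (resp., of finite presentation) if $Z$ and $T$ are so over $X$. In case (g) it is also of finite type, because the ideal of the section is locally generated by finitely many nilpotent homogeneous elements.
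\end{exa}

Let $\cC$ be admissible. For $T\in\cC$, let $\Mod(T)$ be the category of those modules $M$ for which $T[M]\to T$ belongs to $\cC$. It contains the finitely presented modules by (1), and it is stable under pull-back along morphisms of $\cC$ by (2). In types (II) and (III) its objects are of finite type, because the zero section is locally of finite presentation. Hence, in each type, Lemma \ref{L:thick}\,(ii) shows that $\Mod(T)$ is closed under finite direct sums. So it is an additive category.

\begin{lemma}\label{L:compl}
Let $\cC$ be of type {\rm(I)} or {\rm(II)}, and let $U$ be an open subset of $T\in\cC$, assumed quasi-compact in type {\rm(II)}. Then there is an ideal $I$ such that $V(I)$ has underlying set $T\setminus U$, $V(I)\to T$ belongs to $\cC$, and $\cO_T/I\in\Mod(T)$.
\end{lemma}

\begin{proof}
Let $I$ be generated by a quasi-coherent ideal of $\cO_{T_b}$ with zero set $T\setminus U$. In type (II) we may take this ideal of finite type, since $U$ is a quasi-compact open subset of a quasi-compact quasi-separated scheme (cf.~\cite[Tag 01PH]{Stacks}). Then $V(I)\to T$ and $T[\cO_T/I]\to T[\cO_T]$ are closed immersions, of finite presentation in type (II).
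\end{proof}

\subsection{Fermionic twists}\label{S:twist}

By a \emph{torsor} on a scheme $S$ we mean an invertible sheaf $L$ together with an isomorphism $\kappa\colon L\otimes L\isom\cO_S$. By the Kummer sequence, these form the groupoid of $\mu_2$-torsors for the fppf topology.

\begin{defi}
Let $L$ be a torsor on $T_b$. The \emph{fermionic twist} $T^L$ is the superscheme with even part $T_b$, odd part $L\otimes_{\cO_{T_b}}\cO_{T_f}$, and multiplication
\[
(l\otimes a)(l'\otimes b)=\kappa(l\otimes l')\,ab .
\]
An isomorphism of torsors $\gamma\colon L_1\isom L_2$ induces an isomorphism $T^\gamma\colon T^{L_1}\isom T^{L_2}$.
\end{defi}

If $L$ has a generator $e$, the twist simply multiplies the product of two odd functions by the unit $\kappa(e\otimes e)$. Over $\bZ[\frac12]$ this is the twist of \cite[\S\S\,1.4--1.5]{Wak}.

For $t\colon W\to T$ we write $W^L$ for the twist by $t_b^*L$. This defines a functor $\SSch_{/T}\to\SSch_{/T^L}$. It is an equivalence, since $(W^{L_1})^{L_2}=W^{L_1\otimes L_2}$ and $\kappa$ trivializes the torsor $L\otimes L$. It does not change $W_b$. Locally on $T$ it does not change the graded set underlying a superalgebra, so it preserves free superalgebras and their quotients. It therefore preserves each condition $\mathsf{P}$.

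A \emph{torsor on} an admissible category $(\cC,p)$ consists of torsors $L_T$ on $T_b$ for $T\in\cC$, and isomorphisms $f_b^*L_T\isom L_W$ for $f\colon W\to T$ in $\cC$, compatible with composition. It defines a functor
\[
p^L\colon\cC\to\SSch,\qquad T\mapsto T^{L_T}.
\]

\begin{lemma}\label{L:glue}
Pull-back is an equivalence from torsors on $X_b$ to torsors on $\PSch{X}$.
\end{lemma}

\begin{proof}
Given $(L_T)$, the $L_U$ for affine open $U\subseteq X$ glue to a torsor $L$ on $X_b$. Any $T$ is covered by affine open subsets $V$ that map into some such $U$. On $V$, both $L_T$ and the pull-back of $L$ are identified with $L_V$, and these identifications glue. Isomorphisms of torsors glue in the same way.
\end{proof}

\subsection{Isomorphisms between twists}

The computations below are akin to those of \cite[\S\,3]{Wak}.

\begin{lemma}\label{L:oper}
Let $T=\Spec A$ be an affine object of an admissible category $\cC$.
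\begin{itemize}
\item[(i)] Every natural ring automorphism of the functor $\Gamma_0$ on $\cC_{/T}$ is the identity.
\item[(ii)] Every natural $\Gamma_0$-linear endomorphism of the functor $\Gamma_1$ on $\cC_{/T}$ is multiplication by a unique $c\in A_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The functor $\Gamma_0$ is represented by $\Spec A[x]$. So the automorphism is substitution in a polynomial $g\in A_0[x]$. From $g(xy)=g(x)g(y)$ and $g(1)=1$, the coefficients of $g$ are orthogonal idempotents with sum $1$. Hence $g=x^n$ locally on $T$. Likewise the inverse is locally $x^m$, and $mn=1$.

(ii) The functor $\Gamma_1$ is represented by $\Spec A[\theta]$. So the endomorphism is substitution in an odd element $g\in A[\theta]$. Linearity gives $g(x\theta)=xg(\theta)$ in $A[x,\theta]$. Comparing powers of $x$, we find $g=c\theta$ for a unique $c\in A_0$.
\end{proof}

\begin{prop}\label{P:unique}
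Let $L_1$ and $L_2$ be torsors on an admissible category $(\cC,p)$. Every natural isomorphism $p^{L_1}\isom p^{L_2}$ is induced by a unique isomorphism $L_1\isom L_2$.
\end{prop}

\begin{proof}
On even parts we have a natural automorphism of $T\mapsto T_b$. By Lemma \ref{L:oper}\,(i) it is the identity for affine $T$, and hence for all $T$.

Let $T=\Spec A$ be an affine object on which $L_1$ and $L_2$ have generators $e_1$ and $e_2$. By Lemma \ref{L:oper}\,(ii), the induced map on odd functions over $\cC_{/T}$ is $e_2\otimes a\mapsto c\,e_1\otimes a$ for a unique unit $c\in A_0$. It respects the product of $e_2\otimes\theta_1$ and $e_2\otimes\theta_2$ over $A[\theta_1,\theta_2]$. Since $A\theta_1\theta_2$ is free, this gives $\kappa_2(e_2\otimes e_2)=c^2\kappa_1(e_1\otimes e_1)$. Thus $c\,e_1\mapsto e_2$ is the unique isomorphism of torsors that induces the given isomorphism on $\cC_{/T}$. By uniqueness, these local isomorphisms glue and are compatible with pull-back.
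\end{proof}

\section{Proof of Theorems A and B}

We shall deduce both theorems from one statement, which says that the functor $p$ of an admissible category is intrinsic up to a twist.

\subsection{}

The statement is as follows.

\begin{thm}\label{T:main}
Let $(\cC,p)$ and $(\cC',p')$ be admissible categories of the same type. Let $F\colon\cC\to\cC'$ be a functor that induces an equivalence $\cC_{/T}\isom\cC'_{/F(T)}$ for every $T\in\cC$. Then there are a torsor $L$ on $\cC$ and a natural isomorphism $p^L\isom p'\circ F$. This pair is unique up to unique isomorphism.
\end{thm}

Uniqueness is Proposition \ref{P:unique}. We fix $F$ until the end of \S\,\ref{S:odd}, and write $T'=F(T)$ and $f'=F(f)$. Any condition expressed in terms of the abstract categories $\cC_{/T}$ is preserved and reflected by $F$. Being empty is such a condition, as the empty superscheme is the initial object of $\cC_{/T}$. Whatever we prove about $F$ applies also to a quasi-inverse of $\cC_{/T}\isom\cC'_{/T'}$.

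The first step is to recover the categories $\Mod(T)$.

\begin{prop}[\textbf{Characterization of split thickenings}]\label{P:thick}
Let $r\colon Z\to T$ be a morphism of $\cC$ with a section $s$. Then $(Z,s)$ is isomorphic to some $T[M]$ with its zero section if and only if the following conditions hold in $\cC_{/T}$.
\begin{itemize}
\item[$(A)_{Z,s}$:] For every $W\to Z$ with $W$ nonempty, there is $W_1\to W$ with $W_1$ nonempty such that $W_1\to Z$ factors through $s$.
\item[$(B)_{Z,s}$:] The product $Z\times_TZ$ exists, and the diagonal factors through every monomorphism $S\to Z\times_TZ$ through which both axes $(\id,sr)$ and $(sr,\id)\colon Z\to Z\times_TZ$ factor.
\end{itemize}
\end{prop}

\begin{proof}
Let $Z=T[M]$. The base change of $s$ to $W$ is a surjective closed immersion, of finite presentation in types (II) and (III). So it belongs to $\cC$, and $(A)_{Z,s}$ holds. The product belongs to $\cC$ by Definition \ref{D:adm}\,(2). Suppose that both axes lift to a monomorphism $S\to Z\times_TZ$. The two lifts agree on $T$. By Lemma \ref{L:thick}\,(ii), the closed immersion $T[M\oplus M]\to Z\times_TZ$ then lifts to $S$. The diagonal factors through $T[M\oplus M]$ because $M^2=0$. This proves $(B)_{Z,s}$.

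Conversely, assume both conditions, and put $\Omega=s(T)$. It is locally closed in $Z$. It is dense, by $(A)_{Z,s}$ applied to the affine open subsets of $Z$. Hence $\Omega$ is open. We claim that $\Omega=Z$.

In types (I) and (II), Lemma \ref{L:compl} gives a closed subsuperscheme in $\cC$ with underlying set $Z\setminus\Omega$; note that $\Omega$ is quasi-compact in type (II). It is empty by $(A)_{Z,s}$. In type (III), the fiber product of superschemes $Z\times_TZ$ belongs to $\cC$, and so does its open subset $\mathrm{pr}_1^{-1}(\Omega)\cup\mathrm{pr}_2^{-1}(\Omega)$. This subset contains both axes, hence the diagonal. So again $\Omega=Z$.

By Lemma \ref{L:thick}\,(iii) we now have $\cO_Z=\cO_T\oplus I$. The fiber product of superschemes $Z\times_TZ$ belongs to $\cC$ by Definition \ref{D:adm}\,(2). Its closed subsuperscheme defined by $I\otimes I$ also belongs to $\cC$, since $I$ is an ideal of finite type in types (II) and (III). This closed subsuperscheme contains both axes, hence the diagonal. So the multiplication $I\otimes I\to\cO_Z$ is zero, and $Z=T[I]$.
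\end{proof}

By Proposition \ref{P:thick} and Lemma \ref{L:thick}\,(i), there are equivalences
\[
F_T\colon\Mod(T)\isom\Mod(T')\quad\text{with}\quad F(T[M])=T'[F_TM].
\]
They are additive, like all equivalences of additive categories. Since $F$ preserves the cartesian squares of Lemma \ref{L:thick}\,(i), we also obtain isomorphisms
\begin{equation}\label{E:bc}
f'^*F_TM\cong F_W(f^*M)\qquad(f\colon W\to T\text{ in }\cC),
\end{equation}
natural in $M$ and compatible with composition.

\subsection{}

Next we recover the even functions. The center of $\Mod(T)$ will not do: if $T$ is a scheme, one can scale $M_0$ and $M_1$ independently. So let $\mathcal{Z}(T)$ be the ring of families
\[
z=\bigl(z_{W,M}\in\End(M)\bigr),\qquad W\in\cC_{/T},\ M\in\Mod(W),
\]
such that $\phi\circ f^*(z_{W_2,M_2})=z_{W_1,M_1}\circ\phi$ for all $f\colon W_1\to W_2$ in $\cC_{/T}$ and all $\phi\colon f^*M_2\to M_1$.

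\begin{prop}[\textbf{Characterization of even functions}]\label{P:center}
Scalar multiplication is an isomorphism $\Gamma_0(T)\isom\mathcal{Z}(T)$.
\end{prop}

\begin{proof}
Injectivity is clear. Let $z\in\mathcal{Z}(T)$. The endomorphisms $z_{T,\cO_T}$ and $z_{T,\Pi\cO_T}$ are multiplication by some $a,b\in\Gamma_0(T)$. Let $M\in\Mod(W)$, and let $U\subseteq W$ be an affine open subset. Then $z_{U,M|_U}$ is the restriction of $z_{W,M}$. An even (resp., odd) section of $M|_U$ is a morphism to $M|_U$ from the pull-back of $\cO_T$ (resp., $\Pi\cO_T$). Hence $z_{W,M}$ acts by $a$ on $M_0$ and by $b$ on $M_1$.

Now take $W=T[\Pi\cO_T]$ and $M=\cO_W$. Linearity gives $b\pi=z(\pi)=\pi z(1)=a\pi$. So $a=b$.
\end{proof}

\begin{cor}\label{C:sigma}
\begin{itemize}
\item[(i)] There are ring isomorphisms $\sigma_T\colon\Gamma_0(T)\isom\Gamma_0(T')$, natural in $T$, with $F_T(a\cdot\id_M)=\sigma_T(a)\cdot\id_{F_TM}$.
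\item[(ii)] There are isomorphisms $\cO_{T'}\cong F_T\cO_T$ compatible with pull-back.
\item[(iii)] There are additive isomorphisms $\Gamma(T,(M\otimes N)_0)\cong\Gamma(T',(F_TM\otimes F_TN)_0)$, natural in $M,N\in\Mod(T)$.
\end{itemize}
\end{cor}

\begin{proof}
(i) The equivalences $F_W$ and the isomorphisms \eqref{E:bc} identify $\mathcal{Z}(T)$ with $\mathcal{Z}(T')$. This is compatible with restricting families to $\cC_{/W}$, which corresponds to pulling back functions to $W$.

(ii) We have $\Hom(\cO_T,M)=\ker\bigl(\Gamma_0(T[M])\to\Gamma_0(T)\bigr)$. So $\sigma$ gives bijections
\[
\Hom(F_T\cO_T,F_TM)\cong\Hom(\cO_T,M)\cong\Hom(\cO_{T'},F_TM),
\]
natural in $M$. By Yoneda's lemma they come from an isomorphism $\cO_{T'}\isom F_T\cO_T$. It sends $1$ to the image under $\sigma$ of the tautological function on $T[\cO_T]$, so it is compatible with pull-back.

(iii) By Lemma \ref{L:thick}\,(ii), the left-hand side is the group of even functions on $T[M]\times_TT[N]$ that vanish on both axes. Now apply $\sigma$.
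\end{proof}

\subsection{}

We now use modules to recover the topology, and with it the scheme $T_b$.

\begin{prop}[\textbf{Open immersions}]\label{P:open}
A morphism $j\colon U\to T$ of $\cC$ is an open immersion if and only if $j'\colon U'\to T'$ is one.
\end{prop}

\begin{proof}
By symmetry we may assume that $j$ is an open immersion. Then $j'$ is a monomorphism in $\cC'_{/T'}$.

\emph{Types {\rm(I)} and {\rm(II)}.} Take $I$ as in Lemma \ref{L:compl}, and put $M=\cO_T/I$. A morphism $f\colon W\to T$ factors through $U$ if and only if $f^*M=0$. By Corollary \ref{C:sigma}\,(ii), the quotient map $\cO_T\to M$ gives an epimorphism $\cO_{T'}\to F_TM$ in $\Mod(T')$. Let $N$ be its cokernel as a map of sheaves. Then $T'[N]$ is the zero locus of a single function on $T'[F_TM]$, so $N\in\Mod(T')$. Therefore $N=0$, and $F_TM\cong\cO_{T'}/J$ for an ideal $J$.

Put $\Omega=T'\setminus V(J)$. By \eqref{E:bc}, an object of $\cC'_{/T'}$ maps to $U'$ if and only if its image lies in $\Omega$. In particular $j'$ factors through $\Omega$, and every affine open subset of $\Omega$ lifts uniquely to $U'$. These lifts glue to a section $\Omega\to U'$. The composite $U'\to\Omega\to U'$ is the identity because $j'$ is a monomorphism. So $U'\cong\Omega$.

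\emph{Type {\rm(III)}.} Here equalizers in $\cC_{/T}$ and $\cC'_{/T'}$ are equalizers of superschemes. As in \cite[\S\,3]{vDdB}, $j$ is the equalizer of the two maps $T\rightrightarrows T\amalg_UT$, which belong to $\cC$. So $j'$ is an equalizer, hence an immersion, and it is locally of finite presentation. Moreover, $j$ has the following property.
\begin{itemize}
\item[$(C)_j$:] Let $W\in\cC_{/T}$ and $M\in\Mod(W)$, and let $t$ be a section of $W[M]\to W$. If the equalizer of $t$ and the zero section maps to $U$ over $T$, then so does $W$.
\end{itemize}
Indeed, $t$ is given by a morphism $M\to\cO_W$ whose image has square zero. The equalizer is defined by this image, so it has the same points as $W$. By Proposition \ref{P:thick}, $(C)_{j'}$ holds too.

Near any point of $U'$, write $j'$ as $\Spec B/J\to\Spec B$, with $\Spec B$ open in $T'$ and $J$ finitely generated. Apply $(C)_{j'}$ to $W=\Spec B/J^2$ and to a finite free module mapping onto $J/J^2$. We obtain $J=J^2$. Localize at a point of $V(J)$, and let $a_1,\dots,a_n$ be a minimal system of homogeneous generators of $J$ there. If $n>0$, then $a_n=\sum c_ia_i$ with $c_i\in J$ and $c_n$ even. As $1-c_n$ is a unit, this contradicts minimality. So $J$ vanishes near $V(J)$, and $j'$ is an open immersion.
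\end{proof}

Call an open subset of $T$ a \emph{$\cC$-open} if it belongs to $\cC$. The $\cC$-opens form a basis of the topology.

\begin{prop}[\textbf{Characterization of open coverings}]\label{P:cover}
A family $(U_i)$ of $\cC$-opens covers $T$ if and only if $(U_i')$ covers $T'$.
\end{prop}

\begin{proof}
Consider the following condition.
\begin{itemize}
\item[$(D)_{(U_i)}$:] Every nonempty $W\in\cC_{/T}$ receives a morphism from a nonempty object of $\cC_{/T}$ that maps to some $U_i$.
\end{itemize}
A covering satisfies it: use an affine open subset of $W$. In type (I) the converse holds, by Lemma \ref{L:compl} applied to $\bigcup U_i$. In type (II) the same lemma gives the converse for finite families. As $T$ is then quasi-compact, $(U_i)$ covers if and only if some finite subfamily satisfies $(D)$. In type (III), every open subset is a $\cC$-open, so $(U_i)$ covers if and only if no proper $\cC$-open contains all the $U_i$. In each type, the criterion is preserved and reflected by $F$.
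\end{proof}

\begin{cor}[\textbf{Reconstruction of $T_b$}]\label{C:even}
There are isomorphisms of schemes $T_b\isom T'_b$, natural in $T$. They carry each $\cC$-open $U$ to $U'$, and act on even functions by $\sigma_U$.
\end{cor}

\begin{proof}
By Proposition \ref{P:open}, $U\mapsto U'$ is an order isomorphism from the $\cC$-opens of $T$ to the $\cC'$-opens of $T'$. We have $U\subseteq\bigcup U_i$ if and only if $U$ is covered by those of its $\cC$-opens that lie in some $U_i$. By Proposition \ref{P:cover}, this relation is preserved and reflected. So $U\mapsto U'$ extends to an isomorphism between the lattices of all open subsets. Schemes are sober, so it comes from a unique homeomorphism.

Let $f\colon W\to T$ be a morphism of $\cC$, and let $V\subseteq W$ and $U\subseteq T$ be $\cC$-opens. Then $f(V)\subseteq U$ if and only if $f'(V')\subseteq U'$. Hence the homeomorphisms are natural. Finally, the $\sigma_U$ identify the structure sheaves on a basis, naturally in $T$.
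\end{proof}

From now on we identify $T_b$ with $T'_b$ and omit $\sigma$. In particular, $T$ is affine if and only if $T'$ is.

\subsection{}\label{S:odd}

It remains to recover the odd functions. Put $P_T=F_T(\Pi\cO_T)$. By \eqref{E:bc}, these modules are compatible with pull-back.

\begin{prop}[\textbf{The odd line}]\label{P:odd}
The module $P_T$ is Zariski locally isomorphic to $\Pi\cO_{T'}$.
\end{prop}

\begin{proof}
We may assume that $T=\Spec A$ and $T'=\Spec A'$, where $A_0=A'_0$. Write $P=P_T$. For $N\in\Mod(T)$ we have $\Hom(\Pi A,N)=N_1\cong(\Pi A\otimes N)_0$, naturally in $N$. By Corollary \ref{C:sigma}\,(iii), there are additive isomorphisms
\[
\Hom(P,Q)\cong(P\otimes_{A'}Q)_0,
\]
natural in $Q\in\Mod(T')$. For $Q=P$, the identity corresponds to a finite sum of tensors of homogeneous elements. The $i$-th summand is the image of an element of $(P\otimes Q_i)_0$ under a morphism $\beta_i\colon Q_i\to P$, where $Q_i$ is $A'$ or $\Pi A'$. By naturality, there are $\alpha_i\colon P\to Q_i$ with
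\[
\id_P=\sum_i\beta_i\alpha_i .
\]

Since $\End(\Pi A)=A_0$, we have $\End(P)=A_0$, and the same holds on every affine open subset. So near any given point some $\beta_i\alpha_i$ is a unit, and there $P$ is a direct summand of $Q_i$. The corresponding idempotent of $\End(Q_i)=A_0$ is locally $0$ or $1$. It is not $0$ on a nonempty affine open subset, because there $\End(P)=A_0\ne0$. Thus $P$ is locally isomorphic to $\cO_{T'}$ or to $\Pi\cO_{T'}$.

Suppose that $P\cong\cO_{T'}$ near some point. Apply what we have just proved to a quasi-inverse of $F$. After shrinking, $\Pi\cO_{T'}$ is isomorphic to $F_T\cO_T\cong\cO_{T'}$ or to $F_T\Pi\cO_T=P$. In both cases $\Pi\cO_{T'}\cong P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $L_T$ be the sheaf of parity-preserving homomorphisms $\Pi\cO_{T'}\to P_T$. By Proposition \ref{P:odd}, it is an invertible sheaf on $T_b$, compatible with pull-back. Its local generators are the local isomorphisms.

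Let $T$ be affine, and suppose given an isomorphism $e\colon\Pi\cO_{T'}\isom P_T$. We also write $e$ for its pull-backs. For $W\in\cC_{/T}$ and $a,b\in\Gamma_1(W)$, define
\[
\lambda_a\colon\Pi\cO_W\to\cO_W,\quad \pi\mapsto a,\qquad\qquad
\rho_b\colon\cO_W\to\Pi\cO_W,\quad 1\mapsto b\pi .
\]
All morphisms between these two modules arise uniquely in this way, and $\lambda_a\rho_b$ is multiplication by $ba$. Using Corollary \ref{C:sigma}\,(ii), define $u_e,v_e\colon\Gamma_1(W)\to\Gamma_1(W')$ by
\[
\lambda_{u_e(a)}=F_W(\lambda_a)\circ e,\qquad \rho_{v_e(b)}=e^{-1}\circ F_W(\rho_b).
\]
These maps are bijective, $\Gamma_0(W)$-linear and natural in $W$. Composing the two morphisms and using Corollary \ref{C:sigma}\,(i), we get
\[
v_e(b)\,u_e(a)=ba .
\]
By Lemma \ref{L:oper}\,(ii), applied to $v_e^{-1}u_e$ and its inverse, there is a unique unit $c_e\in\Gamma_0(T)$ with $u_e=c_ev_e$. Therefore
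\begin{equation}\label{E:mult}
u_e(b)\,u_e(a)=c_e\,ba .
\end{equation}

For a unit $t\in\Gamma_0(T)$ we have $u_{te}=tu_e$ and $v_{te}=t^{-1}v_e$, so $c_{te}=t^2c_e$. Also, $u_e$ and $c_e$ are compatible with pull-back of $e$ to any affine object over $T$. Hence, for arbitrary $T\in\cC$, the local formulas
\[
\kappa(e\otimes e)=c_e,\qquad \varphi(e\otimes a)=u_e(a)
\]
define isomorphisms $\kappa\colon L_T\otimes L_T\isom\cO_{T_b}$ and $\varphi\colon L_T\otimes\cO_{T_f}\isom\cO_{T'_f}$, both compatible with pull-back. So $L=(L_T,\kappa)$ is a torsor on $\cC$. By \eqref{E:mult}, $\id\oplus\varphi$ is an isomorphism of sheaves of superrings $\cO_{T^{L_T}}\isom\cO_{T'}$, natural in $T$.
\end{proof}

\subsection{}

We can now prove the results of the Introduction.

\begin{proof}[Proof of Theorem \ref{B}]
Apply Theorem \ref{T:main} and Example \ref{E:adm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
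By \S\,\ref{S:twist}, each $(L,f)\in\Tw(X,Y)$ gives an equivalence $\Phi_{L,f}$. More generally, the same formula defines a functor $\Phi_{L,f}\colon\PSch{X}\to\SSch_{/Y}$ for any morphism $f\colon X^L\to Y$. We first note:
\begin{itemize}
\item[$(*)$] Natural isomorphisms $\Phi_{L_1,f_1}\isom\Phi_{L_2,f_2}$ correspond bijectively to isomorphisms $\gamma\colon L_1\isom L_2$ with $f_2\circ X^\gamma=f_1$.
\end{itemize}
Indeed, by Proposition \ref{P:unique} and Lemma \ref{L:glue}, a natural isomorphism of superschemes $T^{L_1}\isom T^{L_2}$ is $T^\gamma$ for a unique $\gamma$. Taking for $T$ the affine open subsets of $X$, we see that it lies over $Y$ exactly when $f_2\circ X^\gamma=f_1$. In particular, the functor of Theorem \ref{A} is fully faithful.

Let $F\colon\PSch{X}\isom\PSch{Y}$ be an equivalence. By Theorem \ref{T:main} and Lemma \ref{L:glue}, there are a torsor $L$ on $X_b$ and natural isomorphisms of superschemes $T^L\cong F(T)$. For affine open $U\subseteq X$, the morphisms $U^L\cong F(U)\to Y$ glue to a morphism $f\colon X^L\to Y$. For any $T$, the structure morphism of $F(T)$ equals $T^L\to X^L\to Y$. This follows from naturality on each affine open subset of $T$ that maps into some $U$. Thus $F\cong\Phi_{L,f}$.

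It remains to show that $f$ is an isomorphism. A quasi-inverse $G$ of $F$ is likewise isomorphic to $\Phi_{H,g}$, for a torsor $H$ on $Y_b$ and a morphism $g\colon Y^H\to X$. Then
\[
\id\cong G\circ F\cong\Phi_{L\otimes f_b^*H,\ g\circ f^H},
\]
where $f^H\colon(X^L)^H\to Y^H$ is the twist of $f$. By $(*)$, $g\circ f^H$ is an isomorphism, so $f^H$ has a left inverse. Symmetrically, $f\circ g^L$ is an isomorphism, so $f$ has a section, and hence so does $f^H$. Therefore $f^H$ is an isomorphism, and so is $f$.
\end{proof}

\section{Further rigidity properties}

In this section we compute automorphism groups and show that two features of Theorem \ref{A} cannot be dispensed with.

\subsection{Autoequivalences}

\begin{prop}\label{P:aut}
Let $X$ and $\mathsf{P}$ be as in Theorem \ref{A}.
\begin{itemize}
\item[(i)] The automorphism group of the identity functor of $\PSch{X}$ is
\[
\{c\in\Gamma_0(X)\mid c^2=1,\ (c-1)\cO_{X_f}=0\},
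\]
where $c$ acts by multiplying odd functions by $c$.
\item[(ii)] If $X$ is a scheme, the isomorphism classes of autoequivalences of $\PSch{X}$ form the group $H^1_{\mathrm{fppf}}(X,\mu_2)\rtimes\Aut(X)$.
\item[(iii)] Every autoequivalence of $\SSch$ is isomorphic to exactly one of the two functors $\id$ and $(T_b,\cO_T)\mapsto(T_b,\cO_T^{\mathrm{op}})$.
\end{itemize}
\end{prop}

\begin{proof}
The group in (i) is the automorphism group of $(\cO_{X_b},\id)$ in $\Tw(X,X)$. In (ii) we have $X^L=X$ and $X^\gamma=\id$ for all $L$ and $\gamma$, and the composition law is $\Phi_{H,g}\circ\Phi_{L,f}\cong\Phi_{L\otimes f^*H,\,gf}$. For (iii), we have $H^1_{\mathrm{fppf}}(\Spec\bZ,\mu_2)=\bZ^\times/(\bZ^\times)^2=\{\pm1\}$. The twist by $-1$ replaces the product $ab$ of two odd functions by $-ab=ba$.
\end{proof}

Assertion (iii) parallels the result of Clark and Bergman on associative rings, where the opposite ring also gives the extra autoequivalence (cf.~\cite{CB}).

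\begin{exa}\label{E:char2}
Let $E$ be an ordinary elliptic curve over an algebraically closed field of characteristic $2$. Let $L$ be a line bundle of order $2$ on $E$, and trivialize its square. For $X=E[\Pi\cO_E]$, the odd part of $\cO_X$ is $\cO_E$, while that of $\cO_{X^L}$ is $L$. So $X\not\cong X^L$, although $\PSch{X}\simeq\PSch{X^L}$. The sheaf $\mu_2$ is trivial on the small \'etale site of $E$. Hence Theorem \ref{A} would be false with \'etale cohomology in place of flat cohomology.
\end{exa}

\begin{rem}
With all odd parts omitted, the arguments up to Corollary \ref{C:even} prove Theorem \ref{T:main} for ordinary schemes, with no torsor. So Theorem \ref{A} holds for categories of ordinary schemes, with the set of isomorphisms $X\isom Y$ in place of $\Tw(X,Y)$. This recovers the theorems of \cite{Mzk} and \cite{vDdB} quoted in the Introduction. It also covers cases (b)--(e) over non-noetherian bases, which are not treated there.
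\end{rem}

\subsection{Proof of Theorem C}

For a scheme $S$, let $\FP(S)$ be the category of superschemes of finite presentation over $S$. For an affine scheme $S$ and a set $K$, put
\[
S_K=S\times\Spec\bZ[x_i:i\in K],\qquad S_K^\circ=\bigcup_{i\in K}D(x_i)\subseteq S_K .
\]

We shall use that $\FP(S_K)$ is the filtered $2$-colimit of the categories $\FP(S_J)$, for finite $J\subseteq K$. In other words, objects, morphisms and equalities of morphisms involve only finitely many variables. For finitely presented schemes, and finitely presented modules on them, this is \cite[8.8.2 and 8.5.2]{EGA}. It follows for superschemes. Indeed, an object $T$ of $\FP(S)$ amounts to a finitely presented $S$-scheme $T_b$, a finitely presented $\cO_{T_b}$-module $\cO_{T_f}$, and a multiplication $\cO_{T_f}\otimes\cO_{T_f}\to\cO_{T_b}$ subject to identities that can be checked on finitely many local generators. (That $T_b$ and $\cO_{T_f}$ are finitely presented is seen by descending $T$ locally to a noetherian base.)

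\begin{lemma}\label{L:hartogs}
For every affine scheme $S$, the restriction functor $\FP(S_K)\to\FP(S_K^\circ)$ is
\begin{itemize}
\item[(0)] faithful if $|K|\ge\aleph_0$;
\item[(1)] fully faithful if $|K|\ge\aleph_1$;
\item[(2)] an equivalence if $|K|\ge\aleph_2$.
\end{itemize}
\end{lemma}

\begin{proof}
For a proper subset $H\subset K$, the projection $\varpi\colon S_K\to S_H$ has a section $\tau$ with image in $S_K^\circ$: set all the variables outside $H$ equal to $1$.

(0) Two parallel morphisms in $\FP(S_K)$ descend to $S_H$ for some finite $H$. The descended morphisms are recovered by pulling back along $\tau$, so they are determined by the restrictions to $S_K^\circ$.

We prove $(n)$ for $n=1,2$, assuming the previous assertions for all $S$. For $n=1$, let $\xi$ be a morphism between the restrictions of two objects $W_1,W_2\in\FP(S_K)$. For $n=2$, let $\xi$ be an object of $\FP(S_K^\circ)$. We must extend $\xi$ to $S_K$.

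The datum $\xi$ is given by its restrictions to the affine schemes $D(x_i)$, together with gluing isomorphisms over the $D(x_ix_j)$ when $n=2$. Each of these pieces involves finitely many variables. Start with a subset of $K$ of cardinality $\aleph_{n-1}$; for $n=1$, let it contain the variables involved in $W_1$ and $W_2$. Adjoin the variables involved in the pieces indexed by this subset, and repeat countably many times. We obtain a set $H\subset K$ of cardinality $\aleph_{n-1}$ such that all pieces with $i,j\in H$ descend to $S_H$. The descended pieces still satisfy the gluing conditions, since $\varpi$ has a section. Hence, on
\[
U=\varpi^{-1}(S_H^\circ)=\bigcup_{i\in H}D(x_i),
\]
the datum $\xi$ is the pull-back of a datum $\xi_H$ over $S_H^\circ$.

Now $\tau^*\xi$ is defined over all of $S_H$, and it restricts to $\xi_H$ because $\tau(S_H^\circ)\subseteq U$. So $\eta=\varpi^*\tau^*\xi$ is defined over $S_K$. Over $U$ we have $\eta=\xi$ if $n=1$, and an isomorphism $\eta\cong\xi$ if $n=2$.

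For $j,l\in K\setminus H$, the open set $D(x_jx_l)$ has the form $R_H$ with $R$ affine, and its intersection with $U$ is $R_H^\circ$. This includes $D(x_j)$, by taking $l=j$. By assertion $(n-1)$, the equality or isomorphism extends from $D(x_j)\cap U$ to $D(x_j)$. For $n=2$, these extensions agree on the $D(x_jx_l)$ by (0). Since $U$ and the $D(x_j)$ cover $S_K^\circ$, we conclude that $\eta$ extends $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The equivalence is Lemma \ref{L:hartogs}\,(2) with $S=\Spec k$. The covering of $X^\circ$ by the $D(x_i)$ has no finite subcovering, whereas every twist of $X$ is affine. So $X^\circ$ is not a twist of $X$.
\end{proof}

\begin{rem}
The categories $\FP(X)$ and $\FP(X^\circ)$ satisfy (1) and (2) of Definition \ref{D:adm}. Their objects are quasi-separated and their morphisms are of finite presentation. So quasi-compactness cannot be dropped from type (II) in Theorem \ref{T:main}. The proof of Theorem \ref{C} applies without change to ordinary schemes of finite presentation.
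\end{rem}

\begin{thebibliography}{vDdB}

\bibitem[Beck]{Beck}
J.~M. Beck, \emph{Triples, algebras and cohomology}, Ph.D. thesis, Columbia University, 1967.

\bibitem[CB]{CB}
W.~E. Clark and G.~M. Bergman, \emph{The automorphism class group of the category of rings}, J. Algebra \textbf{24} (1973), 80--99.

\bibitem[DM]{DM}
U.~V. Dubey and V.~M. Mallick, \emph{Reconstruction of a superscheme from its derived category}, J. Ramanujan Math. Soc. \textbf{27} (2012).

\bibitem[EGA]{EGA}
A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[Mzk]{Mzk}
S. Mochizuki, \emph{Categorical representation of locally noetherian log schemes}, Adv. Math. \textbf{188} (2004), 222--246.

\bibitem[St]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[vDdB]{vDdB}
R. van Dobben de Bruyn, \emph{Automorphisms of categories of schemes}, arXiv:1906.00921.

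\bibitem[Wak]{Wak}
Y. Wakabayashi, \emph{Categorical representation of superschemes}, arXiv:1602.07060.

\bibitem[Yuji]{Yuji}
T. Yuji, \emph{Category-theoretic reconstruction of schemes from categories of reduced schemes}, arXiv:2203.04447.

\end{thebibliography}

\end{document}
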